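\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{assump*}{Assumption}
\numberwithin{equation}{section}

\title{Weighted ultrafast diffusion equations:\\ sharp conditions on the initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

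\begin{abstract}
We study the weighted ultrafast diffusion equation of the quantisation problem with periodic or no-flux conditions, a measurable weight bounded between positive constants, and an arbitrary finite measure as initial datum. A solution exists if and only if the datum is not concentrated on a polar set. It is then unique and instantly bounded away from zero. It becomes bounded if and only if the Newtonian potential of the datum is bounded. Its distance from equilibrium at time $t$ is, up to constants and an exponentially small term, the initial mass of the set where this potential exceeds $t$. We also characterise instantaneous boundedness, find the exact Lebesgue exponents for these properties, and give a two-sided convergence estimate for weights that only satisfy a Poincar\'e inequality.
\end{abstract}

\section*{Introduction}

This paper is concerned with nonnegative solutions of
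\begin{equation}\label{eq:f}
\partial_t f=-r\div\Bigl(f\,\nabla\frac{\rho}{f^{r+1}}\Bigr)\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
where $r>0$, $\rho$ is a positive weight, and the boundary conditions are periodic or of no-flux type. With
\[
\sigma:=r+1,\qquad m:=\rho^{1/\sigma},\qquad u:=f/m,\qquad L:=m^{-1}\div(m\nabla\,\cdot\,),
\]
the equation reads
\begin{equation}\label{eq:u}
\partial_t u=-\sigma L(u^{-r}).
\end{equation}
For constant $\rho$ this is the fast diffusion equation with the negative exponent $-r$. In the whole space it has no integrable solutions \cite{Va92}, and solvability depends on the size of the datum at infinity \cite{DdP}. Local upper bounds hold for data in $L^q_\loc$ with $q>\sigma d/2$, but there is no local lower bound \cite{BV10}. We refer to \cite{Va06} for smoothing effects, including delayed ones, in the Cauchy problem for fast diffusion.

The weighted equation is the Wasserstein gradient flow of $\int\rho f^{-r}$, the limit energy in the quantisation of probability measures \cite{CGI,Iac}. Its theory is due to Iacobelli, Patacchini and Santambrogio \cite{IPS}, who work on the torus or on a convex domain and assume $\log m\in W^{1,p}$ with $p>d$. They prove existence and uniqueness when $f_0\in L^{r+3}$ and $1/f_0\in L^r$. If moreover $f_0$ and $1/f_0$ belong to $L^q$ for some $q>\sigma\max\{1,d/2\}$, they obtain Harnack inequalities and exponential convergence in $L^2$, and also in $BV$ when $\log m$ is semiconcave. Earlier, Schimperna, Segatti and Zelik \cite{SSZ} had treated $r=1$, $d=3$ with constant weight and more general boundary conditions. They proved positivity when $f_0,\log f_0\in L^1$ and boundedness when in addition $f_0\in L^q$ with $q>3$, and asked whether this last restriction is optimal. More recently, Fathi and Iacobelli \cite{FI} proved exponential convergence on the line for a class of log-concave weights, and Huang and Tong \cite{HT} extended it to weights on $\R^d$ with a Poincar\'e inequality. Both papers assume $cm\le f_0\le Cm$.

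Our aim is to replace these sufficient conditions by necessary and sufficient ones. It turns out that no assumption on $1/f_0$ and no regularity of $m$ are needed. Eventual boundedness and exponential convergence can both fail, and each is decided by the Newtonian potential of the datum, independently of $r$ and $m$.

The proofs use neither the JKO scheme nor a nonlinear Moser iteration. They rest on the time monotonicity of B\'enilan and Crandall \cite{BC} and on the equation integrated in time. The use of potentials in nonlinear diffusion goes back at least to Pierre \cite{Pi}, and their combination with time monotonicity is the basis of the Green function method of Bonforte and V\'azquez \cite{BV15}; see \cite{BSV} for negative exponents. Our notion of solution adapts the one introduced by Porzio, Smarrazzo and Tesei \cite{PST} for a Dirichlet problem with bounded nonlinearity. In that setting they discovered that mass on sets of zero capacity does not move, and that a constraint on the remaining singular mass gives uniqueness.

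\section{Main results and plan of the paper}\label{sec:main}

Multiplying $\rho$ by a constant only rescales time, so we suppose that $\pi:=m\di x$ is a probability measure. The following hypothesis holds throughout, except where Theorem \ref{thm:poincare} is concerned.

\begin{assump*}
The set $\Omega$ is the flat torus $\mathbb T^d$ or a bounded connected Lipschitz open subset of $\R^d$, with $d\ge1$. The weight $m$ is measurable and $\lambda\le m\le1/\lambda$ for some $\lambda>0$.
\end{assump*}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $r$, $\lambda$ and $\Omega$. We write $\M$ for the finite nonnegative Borel measures on $\Ob$, $\|\cdot\|_\TV$ for the total variation norm, $\|\cdot\|_p$ for the norm of $L^p(\pi)$, and $H^{-1}$ for the dual of $H^1=H^1(\Omega)$. We set
\[
\E(z,\zeta):=\int_\Omega\nabla z\cdot\nabla\zeta\di\pi,\qquad \E(z):=\E(z,z),\qquad\langle Lz,\zeta\rangle:=-\E(z,\zeta),
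\]
and denote by $\lambda_1>0$ the best constant in the Poincar\'e inequality $\lambda_1\|z-\int z\di\pi\|_2^2\le\E(z)$. A function $g$ is identified with the measure $g\pi$. Relations between measures and elements of $H^{-1}$ are tested against nonnegative Lipschitz functions on $\Ob$, which encodes the no-flux condition.

A Borel set is \emph{polar} if it has zero $H^1$-capacity, and a measure is \emph{diffuse} if it vanishes on polar sets. We write $\tilde z$ for the quasi-continuous representative of $z\in H^1$. Let $D$ be the diameter of $\Omega$. For $\nu\in\M$ and $x\in\Ob$ we define
\[
U_\nu(x):=\int_0^{2D}\frac{\nu(B(x,s))}{s^{d-1}}\di s,\qquad
\Theta_\nu(R):=\sup_{x\in\Ob}\int_0^R\frac{\nu(B(x,s))}{s^{d-1}}\di s .
\]
Thus $U_\nu$ is comparable to $\int|x-y|^{2-d}\di\nu(y)$ if $d\ge3$, to the logarithmic potential if $d=2$, and to $\nu(\Ob)$ if $d=1$. For an initial datum $\mu_0\in\M$ we abbreviate $U=U_{\mu_0}$ and $\Theta=\Theta_{\mu_0}$. The restrictions $\mu_0^{\rm d}$ and $\mu_0^{\rm p}$ of $\mu_0$ to $\{U<\infty\}$ and $\{U=\infty\}$ are its diffuse and polar parts; see Section \ref{ssec:pot}.

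\begin{defi}[Weak solutions]\label{def:weak}
A family $(\mu(t))_{t\ge0}\subset\M$, with Lebesgue decomposition $\mu(t)=u(t)\pi+\mu^{\rm s}(t)$, is a \emph{weak solution} starting from $\mu_0$ if:
\begin{enumerate}
\item[(a)] $v:=u^{-r}$ belongs to $L^1_\loc([0,\infty),H^1)$;
\item[(b)] for all $t\ge0$,
\begin{equation}\label{eq:w}
\mu(t)=\mu_0-Lw(t),\qquad\text{where}\quad w(t):=\sigma\int_0^tv(s)\di s;
\end{equation}
\item[(c)] for almost every $t$, $\mu^{\rm s}(t)$ is concentrated on the union of $\{\tilde v(t)=0\}$ and a polar set.
\end{enumerate}
\end{defi}

We keep the notation $u,v,w$ and $f=mu$ throughout. Condition (c) says that, up to a polar set, singular mass can only sit where the density is infinite. It is void for function-valued solutions, so the solutions of \cite{IPS} are weak solutions in this sense.

\begin{thm}[Existence and uniqueness]\label{thm:wp}
A weak solution starting from $\mu_0\in\M$ exists if and only if $\mu_0^{\rm d}\ne0$, and it is then unique. It preserves mass, and $\mu(t)-\mu_0^{\rm p}$ is the solution starting from $\mu_0^{\rm d}$. For two solutions, $\|(\mu(t)-\hat\mu(t))_+\|_\TV$ is nonincreasing in $t$. If $\mu_0=f_0\di x$ with $0\ne f_0\in L^1(\Omega)$, then $\mu^{\rm s}\equiv0$ and $f\in C([0,\infty),L^1(\Omega))$.
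\end{thm}

To describe upper bounds we introduce the waiting time
\[
T_*:=\inf\{t>0:\ \mu(t)\le K\pi\text{ for some }K>0\}\in[0,\infty].
\]
We call $\phi\in H^1\cap L^\infty$ a \emph{$\tau$-barrier} for $\mu_0$ if
\begin{equation}\label{eq:barrier}
\operatorname*{ess\,inf}\phi>0\qquad\text{and}\qquad\mu_0-L\phi\le(\tau/\phi)^{1/r},
\end{equation}
and we let $\tau_*\in[0,\infty]$ be the infimum of those $\tau>0$ for which a $\tau$-barrier exists. This is a stationary condition on the datum alone. We put $\kappa:=2^{\sigma+1}/\sigma$.

\begin{thm}[Harnack inequalities]\label{thm:harnack}
Let $\mu$ be a weak solution starting from $\mu_0$.
\begin{enumerate}
\item[(i)] There is $c_0>0$, depending on $\mu_0$, such that $u(t)\ge c_0\min\{1,t^{1/\sigma}\}$ for all $t>0$.
\item[(ii)] $T_*<\infty$ if and only if $U$ is bounded.
\item[(iii)] For $0<R\le D$ we have $\mu(t)\le CR^{-2}\Theta(R)\,\pi$ whenever $t\ge CR^{-2r}\Theta(R)^\sigma$. In particular $T_*=0$ if
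\begin{equation}\label{eq:kato}
\liminf_{R\to0}R^{-2r/\sigma}\Theta(R)=0.
\end{equation}
\item[(iv)] $\sigma^{-2}\tau_*\le T_*\le\kappa\tau_*$. In particular $T_*=0$ if and only if $\mu_0$ has a $\tau$-barrier for every $\tau>0$.
\end{enumerate}
For each $t>T_*$ there is $C_t>0$ such that $\mu^{\rm s}(s)=0$ and $C_t^{-1}\le f(s)\le C_t$ for all $s\ge t$.
\end{thm}

The explicit condition \eqref{eq:kato} is only sufficient in general. Proposition \ref{prop:sharp} shows that, for constant weight, it is also necessary for radially nonincreasing data, and that no smallness condition on $\Theta$ can replace the criterion in (iv).

For the long-time behaviour we may discard the polar part, which does not move. We may also take unit mass, since $M^{-1}\mu(M^\sigma t)$ is a solution whenever $\mu(t)$ is.

\begin{thm}[Long-time behaviour]\label{thm:long}
Let $\mu_0$ be a diffuse probability measure, and set $\T(s):=\mu_0(\{U>s\})$.
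\begin{enumerate}
\item[(i)] We have
\begin{align}
\|\mu(t)-\pi\|_\TV&\le2\T(ct)+Ce^{-ct}&&\text{for all }t\ge0,\label{eq:up}\\
\|\mu(t)-\pi\|_\TV&\ge\T(Ct)&&\text{whenever }\T(t)\le1/2.\label{eq:low}
\end{align}
Hence $\mu(t)\to\pi$ in total variation, and the convergence is exponential if and only if $\int e^{\eps U}\di\mu_0<\infty$ for some $\eps>0$.
\item[(ii)] The convergence is uniform if and only if $U$ is bounded. In that case, with $\omega:=r\sigma\lambda_1$,
\[
\|u(t)-1\|_\infty=O(e^{-\omega t}),\qquad\|\nabla u(t)\|_2=O(e^{-\omega t/2})\qquad\text{as }t\to\infty.
\]
If also $m\in BV(\Omega)$, then $\|f(t)-m\|_{BV(\Omega)}=O(e^{-\omega t/2})$.
\end{enumerate}
\end{thm}

\begin{cor}[Lebesgue data]\label{cor:Lq}
Fix $1\le q<\infty$ and consider the probability densities $f_0\in L^q(\Omega)$.
\begin{enumerate}
\item[(a)] All of them have $T_*=0$ if and only if $q\ge\sigma d/2$.
\item[(b)] All of them have $T_*<\infty$ if and only if $q>d/2$.
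\item[(c)] All of them give exponential convergence in $L^1$ if and only if $q\ge d/2$ and $(d,q)\ne(2,1)$.
\item[(d)] If $1<q<d/2$, then $\|u(t)-1\|_1=O(t^{-d(q-1)/(d-2q)})$, and this exponent is optimal. If $q=1$ and $d\ge2$, the convergence can be arbitrarily slow.
\end{enumerate}
\end{cor}

For $r=1$ and $d=3$, the exact range in (a) is $q\ge3$. This answers the question of \cite{SSZ} for no-flux conditions without source term.

Our last result covers the setting of \cite{FI,HT}. Here $H^1$ is the weighted Sobolev space $H^1(\pi)$, and $J_\theta:=(1-\theta L)^{-1}$. We call a function \emph{nondegenerate} if it lies between two positive constants.

\begin{thm}[Weights with a Poincar\'e inequality]\label{thm:poincare}
Let $\Omega\subset\R^d$ be open and connected, and let $m$ be a probability density with $\log m\in L^\infty_\loc(\Omega)$ and $\lambda_1>0$. The flow of \eqref{eq:u} on nondegenerate data extends uniquely to a contraction semigroup on the nonnegative functions of $L^1(\pi)$. Let $u$ be the trajectory starting from $u_0\ge0$ with $\|u_0\|_1=1$, and set
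\[
\T_K(t):=\int_{\{J_tu_0>K\}}u_0\di\pi .
\]
For every sufficiently large $K$ there is $C>0$, depending on $r,\lambda_1,K,u_0$, such that
\[
\T_K(t)-Ce^{-\lambda_1t}\le\|u(t)-1\|_1\le2\T_K(t/C)+Ce^{-t/C}\qquad\text{for all }t>0.
\]
In particular, the convergence is exponential if and only if $\T_K$ decays exponentially.
\end{thm}

The idea behind all these results is that $w(t)$ is a subsolution of the elliptic equation $\mu_0-Lz=(\tau/z)^{1/r}$, while a time average of $w$ is a supersolution, in both cases with $\tau$ comparable to $t$. Elliptic comparison then bounds $w$ from both sides, and time monotonicity turns these bounds into pointwise bounds on $u$.

Section \ref{sec:barriers} contains these comparison arguments. Theorems \ref{thm:wp}, \ref{thm:harnack} and \ref{thm:long} are proved in Sections \ref{sec:wp}, \ref{sec:harnack} and \ref{sec:long}, the last of which also contains the proof of Corollary \ref{cor:Lq}. Section \ref{sec:poincare} is devoted to Theorem \ref{thm:poincare}.

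\section{Nondegenerate solutions and barriers}\label{sec:barriers}

What we prove here about nondegenerate data is also valid in the setting of Theorem \ref{thm:poincare}, with test functions in $H^1(\pi)$. Let $P_s=e^{sL}$ be the symmetric Markov semigroup of $\E$, so that $J_\theta=\theta^{-1}\int_0^\infty e^{-s/\theta}P_s\di s$.

\subsection{Basic estimates}

The following facts are classical, and we recall their proofs.

\begin{lem}\label{lem:basic}
For nondegenerate $u_0$, equation \eqref{eq:u} has a unique solution $u\in C([0,\infty),L^2)\cap L^2_\loc([0,\infty),H^1)$ with $\inf u_0\le u\le\sup u_0$. Its mass $M$ is constant. For two such solutions, $\|(u-\hat u)_+\|_1$ is nonincreasing. If their masses agree, the norm of $u-\hat u$ dual to $\E^{1/2}$ is also nonincreasing. Moreover, for all $t>0$,
\begin{gather}
t\mapsto t^{-1/\sigma}u(t)\ \text{ is nonincreasing},\label{eq:BC}\\
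\sigma^{-2}w(t)\le t\,v(t)\le2w(2t),\label{eq:vw}\\
\E(v(t))\le\frac1{\sigma^2t}\int u(t)\,(v(t)-a)\di\pi\qquad\text{for every constant }a\le\inf v(t),\label{eq:energy}\\
\|u(t)-M\|_2\le\exp\bigl(-r\sigma\lambda_1\|u_0\|_\infty^{-\sigma}\,t\bigr)\|u_0-M\|_2.\label{eq:L2}
\end{gather}
\end{lem}

\begin{proof}
Choose $\beta\colon\R\to\R$, with $\beta'$ Lipschitz and between two positive constants, such that $\beta(s)=-\sigma s^{-r}$ on an interval containing the range of the data. On functions of mass $M$, the equation $\partial_tu=L\beta(u)$ is the gradient flow of the convex functional $\int j(u)\di\pi$, $j'=\beta$, for the Hilbert norm dual to $\E^{1/2}$. Hence \cite[Chapter III]{Br} gives contraction in that norm and a unique solution with $\partial_tu\in L^2_\loc([0,\infty),H^{-1})$, and thus with the stated regularity.

Test the difference of two equations with $\min\{1,(u-\hat u)_+/\eps\}$. After dropping a nonpositive term, the right-hand side is at most a constant times
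\[
\int_0^t\!\!\int_{\{0<u-\hat u<\eps\}}|\nabla(u-\hat u)|\,|\nabla\hat u|\di\pi\di s,
\]
which tends to $0$ with $\eps$. This proves the $L^1$ contraction, as in \cite{IPS}. Comparison with constants shows that $u$ stays between $\inf u_0$ and $\sup u_0$, so it solves \eqref{eq:u}.

For $k>1$ the function $k^{-1/\sigma}u(kt)$ is a solution with smaller datum, which gives \eqref{eq:BC}; this is the argument of \cite{BC}. Equivalently, $t^{r/\sigma}v(t)$ is nondecreasing. Integration over $(0,t)$ and over $(t,2t)$ yields \eqref{eq:vw}.

At a Lebesgue point $t$ of $v$ in $H^1$, \eqref{eq:BC} gives $\sigma\E(v(t),\zeta)\le(\sigma t)^{-1}\int u(t)\zeta\di\pi$ for all $0\le\zeta\in H^1$. Taking $\zeta=v(t)-a$ proves \eqref{eq:energy} for almost every $t$. The other times follow by approximation from the right, because $\inf v$ is nondecreasing and $\E$ is lower semicontinuous. Finally, \eqref{eq:L2} follows from the Poincar\'e inequality and
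$\frac{\di}{\di t}\|u-M\|_2^2=-2r\sigma\int u^{-\sigma}|\nabla u|^2\di\pi$.
\end{proof}

\subsection{Comparison with stationary barriers}

\begin{lem}[Upper bound for $w$]\label{lem:upper}
Let $u_0$ be nondegenerate. Suppose that $u_0-g+P_\theta g\ge a$ for some bounded $g\ge0$ and some $\theta,a>0$. Then
\[
w(t)\le\Bigl\|\int_0^\theta P_sg\di s\Bigr\|_\infty+\sigma^2a^{-r}t\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Let $\psi$ be the right-hand side minus $\int_0^\theta P_sg\di s$. Then $\psi\ge\sigma^2a^{-r}t$ and $u_0-L\psi\ge a$. By \eqref{eq:w}, $-L(w(t)-\psi)\le u(t)-a$. On $\{w(t)>\psi\}$, \eqref{eq:vw} gives $v(t)>a^{-r}$, that is, $u(t)<a$. Testing with $(w(t)-\psi)_+$ shows that this set is negligible.
\end{proof}

\begin{lem}[Lower bound for $w$]\label{lem:lower}
Consider a nondegenerate solution or, under the standing assumption, any weak solution. If $\phi$ is a $\tau$-barrier for its initial datum, then $w(\kappa\tau)\ge\phi$.
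\end{lem}

\begin{proof}
Let $T:=\kappa\tau/2$ and $Z:=\frac1{2T}\int_0^{2T}w(t)\di t$. Since $w$ is nondecreasing, $w(T)/2\le Z\le w(2T)$. By \eqref{eq:w} and Jensen's inequality,
\[
\mu_0-LZ\ge\frac1{2T}\int_0^Tv(t)^{-1/r}\di t\ge\frac12\Bigl(\frac{\sigma T}{w(T)}\Bigr)^{1/r}\ge\frac12\Bigl(\frac{\sigma T}{2Z}\Bigr)^{1/r}=\Bigl(\frac\tau Z\Bigr)^{1/r}.
\]
Subtracting from \eqref{eq:barrier}, we get $-L(\phi-Z)\le(\tau/\phi)^{1/r}-(\tau/Z)^{1/r}$. The right-hand side is integrable, so by approximation we may test with $(\phi-Z)_+\in H^1\cap L^\infty$. It is also negative on $\{\phi>Z\}$. Hence $\phi\le Z\le w(\kappa\tau)$.
\end{proof}

\begin{cor}\label{cor:smooth}
If $u_0$ is nondegenerate and $J_\theta u_0\le K$, then $u(t)\le C_rK$ for all $t\ge C_r\theta K^\sigma$, where $C_r$ depends only on $r$.
\end{cor}

\begin{proof}
The function $\phi:=\theta(2K-J_\theta u_0)$ satisfies $\theta K\le\phi\le2\theta K$ and $u_0-L\phi=J_\theta u_0\le K$. It is therefore a $\tau$-barrier for $\tau=2\theta K^\sigma$. By Lemma \ref{lem:lower} and \eqref{eq:vw},
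\[
v(\kappa\tau)\ge\frac{\theta K}{\sigma^2\kappa\tau}=\frac{K^{-r}}{2\sigma^2\kappa}.
\]
The maximum principle propagates this bound to later times.
\end{proof}

\section{Existence and uniqueness: proof of Theorem \ref{thm:wp}}\label{sec:wp}

\subsection{Preliminaries on potentials}\label{ssec:pot}

We shall use two groups of known facts.

\smallskip
\noindent\textbf{Heat kernel} (see \cite[Chapter 3]{GS} and \cite{St}). With respect to $\pi$, the operator $P_s$ has a symmetric kernel $p_s$, continuous on $\Ob\times\Ob$, and
\begin{equation}\label{eq:gauss}
c\min\{s,1\}^{-d/2}e^{-C|x-y|^2/s}\le p_s(x,y)\le C\min\{s,1\}^{-d/2}e^{-c|x-y|^2/s}.
\end{equation}
Thus $P_s\nu$ and $J_\theta\nu$ are defined pointwise for $\nu\in\M$, and $J_\theta\nu$ is lower semicontinuous. If $\nu\ne0$, then $P_s\nu$ is nondegenerate, and $P_s\nu\to\nu$ weakly-* as $s\to0$.

\smallskip
\noindent\textbf{Capacity} (see \cite{AH,BB,GR}). The set $\{U_\nu=\infty\}$ is polar. Inequalities between $H^1$ functions that hold almost everywhere hold for their quasi-continuous representatives outside a polar set. If a finite signed measure $\xi$ belongs to $H^{-1}$, then $|\xi|$ is diffuse and
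\begin{equation}\label{eq:pair}
\langle\xi,\zeta\rangle=\int\tilde\zeta\di\xi\qquad\text{for all }\zeta\in H^1\cap L^\infty.
\end{equation}
These statements are usually given in $\R^d$. They apply on $\Ob$ because $\Omega$ is an extension domain.

\begin{lem}\label{lem:pot}
Let $\nu\in\M$.
\begin{enumerate}
\item[(a)] $c\,U_\nu\le J_1\nu\le C\,U_\nu$.
\item[(b)] $J_{R^2}\nu\le CR^{-2}\Theta_\nu(R)$ for $0<R\le D$, and $J_\theta\nu\le C(\nu(\Ob)+\theta^{-1}\sup U_\nu)$ for $\theta\ge1$.
\item[(c)] The restriction $\nu_s$ of $\nu$ to $\{U_\nu\le s\}$ satisfies $U_{\nu_s}\le Cs$ on $\Ob$.
\item[(d)] If $U_\nu$ is bounded, then $\nu\in H^{-1}$, $J_\theta\nu\in H^1$, and $P_\eps\nu\to\nu$ in $H^{-1}$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=|x-y|$ and $N(\ell):=\int_\ell^{2D}s^{1-d}\di s$, so that $U_\nu(x)=\int N(|x-y|)\di\nu(y)$. Integrating \eqref{eq:gauss} in time shows that the kernel of $J_1$ is comparable to $N(\ell)$. This is (a).

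In the same way, the kernel of $R^2J_{R^2}$ is at most $C\int_\ell^Rs^{1-d}\di s$ for $\ell\le R/2$, and at most $CR^{2-d}e^{-c\ell/R}$ for $\ell>R/2$. A ball of radius $R/2$ centred in $\Ob$ has mass at most $CR^{d-2}\Theta_\nu(R)$, and $Ck^d$ such balls cover $B(x,kR)\cap\Ob$. Summing over $k$ gives the first part of (b). For the second, use $\int_0^1P_s\nu\di s\le eJ_1\nu$ and $P_s\nu\le C\nu(\Ob)$ for $s\ge1$.

Part (c) is the classical boundedness principle. The set $F=\{U_\nu\le s\}$ is compact, and we may suppose it nonempty. If $x'\in F$ is nearest to $x$, then $|x'-y|\le2|x-y|$ for all $y\in F$. Since $N(\ell/2)\le CN(\ell)$ for $\ell\le D$, we get $U_{\nu_s}(x)\le CU_{\nu_s}(x')\le Cs$.

For (d), note that $\|P_\eps\nu\|_{H^{-1}}^2\le C\int P_\eps\nu\,J_1P_\eps\nu\di\pi\le C\nu(\Ob)\sup J_1\nu$. Hence $\nu\in H^{-1}$. The semigroup is strongly continuous on $H^{-1}$, and $J_\theta$ maps this space into $H^1$.
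\end{proof}

By (c) and (d), $\mu_0^{\rm d}$ is an increasing limit of diffuse measures, so it is diffuse. The measure $\mu_0^{\rm p}$ is concentrated on a polar set. This justifies our terminology.

\subsection{Existence}

\begin{prop}\label{prop:exist}
Let $\mu_0\ne0$ be diffuse, with mass $M$. There is a weak solution starting from $\mu_0$ which satisfies \eqref{eq:BC}, \eqref{eq:vw} and condition (c) of Definition \ref{def:weak} for every $t>0$. If $M_s:=\mu_0(\{U\le s\})>0$, then
\begin{equation}\label{eq:wbound}
w(t)\le C(s+M_s^{-r}t),\qquad v(t)\le C(s+M_s^{-r})\max\{1,t^{-r/\sigma}\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\eps_n\to0$, and let $u_n$ be the nondegenerate solution starting from $P_{\eps_n}\mu_0$. Write $\nu_s$ for the restriction of $\mu_0$ to $\{U\le s\}$.

\emph{Step 1: uniform bounds.} We apply Lemma \ref{lem:upper} with $g=P_{\eps_n}\nu_s\le u_n(0)$ and $\theta=1$. We have $P_1g\ge cM_s$ by \eqref{eq:gauss}, and $\int_0^1P_tg\di t\le eP_{\eps_n}J_1\nu_s\le Cs$ by Lemma \ref{lem:pot}. This proves the first inequality in \eqref{eq:wbound} for $w_n$. The second follows from \eqref{eq:vw} when $t\ge1$, and then from \eqref{eq:BC} when $t\le1$.

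By \eqref{eq:energy} with $a=0$, we have $\E(v_n(t))\le(\sigma^2t)^{-1}\int u_n(t)^{1-r}\di\pi$. The integral is at most $M^{1-r}$ if $r\le1$, and at most $\|v_n(t)\|_\infty^{(r-1)/r}$ if $r>1$. Hence, for some $K$ independent of $n$,
\begin{equation}\label{eq:H1}
\|v_n(t)\|_{H^1}\le K\max\{1,t^{-\gamma}\},\qquad\gamma:=\max\{1/2,r/\sigma\}<1.
\end{equation}

\emph{Step 2: compactness.} Mass conservation and \eqref{eq:BC} give
\[
\|u_n(t)-u_n(t')\|_1\le2M\bigl((t/t')^{1/\sigma}-1\bigr)\qquad\text{for }0<t'<t.
\]
Together with the lower bound on $u_n$ from Step 1, this makes the curves $v_n$ locally equicontinuous from $(0,\infty)$ to $L^1$. By the theorems of Rellich and Arzel\`a--Ascoli, along a subsequence $v_n(t)\to v(t)$ in $L^1$ and weakly in $H^1$, for every $t>0$. By \eqref{eq:H1}, $v\in L^1_\loc([0,\infty),H^1)$ and $w_n(t)\to w(t):=\sigma\int_0^tv$ weakly in $H^1$. Therefore $u_n(t)\pi$ converges weakly-* to
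\[
\mu(t):=\mu_0-Lw(t),
\]
which is a nonnegative diffuse measure of mass $M$. Fatou's lemma gives $\int v(t)^{-1/r}\di\pi\le M$, so $v(t)>0$ almost everywhere. The inequalities \eqref{eq:BC}, \eqref{eq:vw} and \eqref{eq:wbound} pass to the limit, with $u:=v^{-1/r}$.

\emph{Step 3: identification of $\mu(t)$.} Fix $t>0$. We claim that if $\psi_n\to\psi$ weakly in $H^1$ and $|\psi_n|\le1$, then
\begin{equation}\label{eq:claim}
\int\psi_nu_n(t)\di\pi\longrightarrow\int\tilde\psi\di\mu(t).
\end{equation}
Let $\hat u_n$ be the solution starting from $P_{\eps_n}\nu_s$, with $s$ large. By Lemma \ref{lem:pot}(d) and the $H^{-1}$ contraction, $\hat u_n(t)$ converges strongly in $H^{-1}$ to a measure $\hat\mu$. By \eqref{eq:pair}, $\int\psi_n\hat u_n(t)\di\pi\to\int\tilde\psi\di\hat\mu$. The $L^1$ contraction bounds $\|u_n(t)-\hat u_n(t)\|_1$, and hence $\|\mu(t)-\hat\mu\|_\TV$, by $M-M_s$. Letting $s\to\infty$ proves \eqref{eq:claim}.

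Take $\psi_n=\zeta F_k(v_n(t))$, where $\zeta$ is Lipschitz, $|\zeta|\le1$, and $F_k(y):=\min\{1,(ky-1)_+\}$. The function $y\mapsto y^{-1/r}F_k(y)$ is bounded and continuous, so \eqref{eq:claim} yields
\[
F_k(\tilde v(t))\,\mu(t)=F_k(v(t))\,u(t)\,\pi.
\]
Letting $k\to\infty$, we find that the restriction of $\mu(t)$ to $\{\tilde v(t)>0\}$ is $u(t)\pi$. The rest of $\mu(t)$ is concentrated on the Lebesgue-null set $\{\tilde v(t)=0\}$. Thus $u(t)$ is the density of $\mu(t)$, and condition (c) holds.
\end{proof}

\subsection{Uniqueness and contractivity}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
For any weak solution, \eqref{eq:w} shows that mass is preserved and that $\mu(t)-\mu_0\in H^{-1}$. This difference does not charge polar sets, so $\mu(t)-\mu_0^{\rm p}$ is nonnegative and diffuse, and it is a weak solution starting from $\mu_0^{\rm d}$. If $\mu_0^{\rm d}=0$, this forces $u\equiv0$, contradicting condition (a). If $\mu_0^{\rm d}\ne0$, we obtain a solution by adding $\mu_0^{\rm p}$ to the solution of Proposition \ref{prop:exist}.

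For uniqueness we may thus suppose that $\mu_0$ is diffuse. We use a variant of Oleinik's argument (see \cite[Chapter 5]{Va07}). Given two solutions, set $W=w_1-w_2$, $V=v_1-v_2$ and $V_k=\max\{-k,\min\{V,k\}\}$. By \eqref{eq:w} and \eqref{eq:pair}, for almost every $t$,
\[
\E(W,V_k)=\int V_k\,(u_1-u_2)\di\pi+\int\tilde V_k\di\mu_1^{\rm s}-\int\tilde V_k\di\mu_2^{\rm s}.
\]
The first integrand is nonpositive. Since the solutions are diffuse, condition (c) gives $\tilde V=-\tilde v_2\le0$ almost everywhere for $\mu_1^{\rm s}$, and $\tilde V=\tilde v_1\ge0$ almost everywhere for $\mu_2^{\rm s}$. So $\E(W,V_k)\le0$. Letting $k\to\infty$, we get $\frac{\di}{\di t}\E(W)=2\sigma\E(W,V)\le0$. As $W$ is locally absolutely continuous in $H^1$ and $W(0)=0$, we conclude that $\nabla W\equiv0$. Hence $\mu_1=\mu_2$.

Uniqueness implies the semigroup property. For diffuse data, the contraction follows from Lemma \ref{lem:basic} by weak-* lower semicontinuity along the approximation above. Polar parts are constant and singular to all diffuse measures, so the general case follows. Finally, if $\mu_0=u_0\pi$, then $P_{\eps_n}u_0\to u_0$ in $L^1$. The $L^1$ contraction then shows that $u_n$ converges in $C([0,\infty),L^1)$.
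\end{proof}

\section{Harnack inequalities: proof of Theorem \ref{thm:harnack}}\label{sec:harnack}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Part (i) is \eqref{eq:wbound} applied to $\mu_0^{\rm d}$. Consequently, if $\mu(t)\le K\pi$ for some $t>0$, then $u(t)$ is nondegenerate. By uniqueness, Lemma \ref{lem:basic} applies from that time on. This proves the last assertion of the theorem.

We turn to (iv). Suppose that $\phi$ is a $\tau$-barrier. Then $\int|\zeta|\di\mu_0$ is bounded by a multiple of $\|\zeta\|_{H^1}$ for Lipschitz $\zeta$. So $\mu_0\in H^{-1}$, and the solution is diffuse. Lemma \ref{lem:lower} and \eqref{eq:vw} give $v(\kappa\tau)\ge\phi/(\sigma^2\kappa\tau)$, which is bounded away from zero. Thus $\{\tilde v(\kappa\tau)=0\}$ is polar and $\mu^{\rm s}(\kappa\tau)=0$. It follows that $T_*\le\kappa\tau$.

Conversely, suppose that $\mu(t)\le K\pi$, and let $\phi:=w(t)+\delta$ with $\delta>0$. Then $\phi\in H^1\cap L^\infty$ and $\mu_0-L\phi=u(t)$. By \eqref{eq:vw}, $\phi\le(\sigma^2t+\delta K^r)\,v(t)$. Hence $\phi$ is a $(\sigma^2t+\delta K^r)$-barrier, and $\tau_*\le\sigma^2T_*$.

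If $U$ is bounded, then $J_\theta\mu_0\in H^1$, and the barrier of Corollary \ref{cor:smooth} can be used for $\mu_0$. By the argument just given,
\begin{equation}\label{eq:smooth}
J_\theta\mu_0\le K\quad\Longrightarrow\quad\mu(t)\le C_rK\pi\quad\text{for all }t\ge C_r\theta K^\sigma.
\end{equation}
If $\Theta(R)<\infty$, then $U$ is bounded, and by Lemma \ref{lem:pot}(b) we may take $\theta=R^2$ and $K=CR^{-2}\Theta(R)$. This proves (iii), and also the ``if'' part of (ii), since $\Theta(D)\le\sup U$.

For the ``only if'' part, we use \eqref{eq:pair} to test \eqref{eq:w} with the continuous function $J_1\zeta$, where $\zeta\in C(\Ob)$. We obtain, almost everywhere,
\begin{equation}\label{eq:dual}
J_1\mu_0=J_1\mu(t)+J_1w(t)-w(t)\le J_1\mu(t)+\|w(t)\|_\infty.
\end{equation}
If $\mu(t)\le K\pi$, the right-hand side is bounded. By lower semicontinuity $J_1\mu_0$ is then bounded everywhere, and so is $U$.
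\end{proof}

We now examine how far \eqref{eq:kato} is from being necessary. We place the origin at a point of $\Omega$.

\begin{prop}\label{prop:sharp}
Let $\mu_0=f_0\di x$ with $0\ne f_0\in L^1(\Omega)$, let $\sigma d>2$, and put $b:=2r/\sigma=2-2/\sigma$.
\begin{enumerate}
\item[(i)] If $f_0\ge c_1|x|^{-2/\sigma}$ near the origin for some $c_1>0$, then $T_*>0$.
\item[(ii)] If $m$ is constant, $\Omega$ is a ball centred at the origin and $f_0$ is radially nonincreasing, then $T_*=0$ if and only if \eqref{eq:kato} holds.
\item[(iii)] If $m$ is constant and $d\ge2$, there is $f_0$ with $T_*=0$ such that $R^{-\eps}\Theta(R)\to\infty$ as $R\to0$, for every $\eps>0$.
\end{enumerate}
\end{prop}

For $f_0=|x|^{-2/\sigma}$ the quantity $\Theta(R)$ is of order $R^b$, which is much smaller than in (iii), and yet $T_*>0$.

\begin{proof}
Constants may now depend on $f_0$. In (i) and (ii) we fix a small $t>0$ and write $w=w(t)$. We have $Lw=u_0-u(t)\in L^1$, $u(t)\le(\sigma^2t/w)^{1/r}$ and $\|w\|_\infty\le Ct^{1/\sigma}$. It suffices to show that $\sup_{B_R}w\to0$ as $R\to0$, because $u(t/2)$ is then unbounded by \eqref{eq:vw}.

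(i) For $R\le R_0$ we have $u_0\ge2h$ in $B_R$, with $h=cR^{b-2}$. Let $\delta:=\sigma^2th^{-r}=CtR^b$ and $z:=(w-\delta)_+$. On $B_R\cap\{z>0\}$ we have $u(t)\le h$, and hence $Lw\ge h$. Testing with $\zeta\min\{1,z/\eps\}$, where $0\le\zeta\in C_c^\infty(B_R)$, and letting $\eps\to0$ shows that $Lz\ge0$ in $B_R$. Testing with $\chi^2z$, where $\chi$ is a cut-off between $B_{3R/4}$ and $B_R$, gives
\[
h\int\chi^2z\di\pi\le\int z^2|\nabla\chi|^2\di\pi.
\]
The local boundedness of subsolutions \cite[Theorem 4.1]{HL} now yields
\[
\sup_{B_{R/2}}z\le CR^{-d}\int_{B_{3R/4}}z\di x\le CR^{-b}\bigl(\sup_{B_R}w\bigr)^2.
\]
So $y(R):=R^{-b}\sup_{B_R}w$ satisfies $y(R/2)\le C_1(t+y(R)^2)$, with $C_1$ independent of $t$ and $R$. For small $t$ we have $y(R_0)\le1/(2C_1)$ and $t\le1/(4C_1^2)$. By induction, $y(2^{-k}R_0)\le1/(2C_1)$ for all $k$.

(ii) Suppose that \eqref{eq:kato} fails. By Theorem \ref{thm:harnack}(ii) we may assume that $\Theta$ is finite. The supremum defining $\Theta$ is attained at the origin, so a constant multiple $\Psi(x)$ of $\Theta(|x|)$ solves $\Delta\Psi=u_0$. Moreover $\Psi(x)\to0$ as $x\to0$, and $\Psi\ge2\eps|x|^b$ on some ball $\overline{B_{R_0}}\subset\Omega$, for some $\eps>0$. The function $\psi:=\Psi-\eps|x|^b\ge\eps|x|^b$ is bounded with integrable Laplacian, so it belongs to $H^1(B_{R_0})$. On $B_{R_0}\cap\{w>\psi\}$,
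\[
\Delta(w-\psi)\ge\Bigl(\eps b\,(d-2/\sigma)-(\sigma^2t/\eps)^{1/r}\Bigr)|x|^{-2/\sigma}.
\]
For small $t$ the right-hand side is positive, and $w<\psi$ near $\partial B_{R_0}$. Testing with $(w-\psi)_+$ gives $w\le\psi$ in $B_{R_0}$.

(iii) For $k\ge k_0$, with $k_0$ large, choose $x_k$ with $|x_k|=2^{-k}$, and let $A_k:=B(x_k,2^{-k^2})$. Let $g_k$ be a multiple of the indicator function of a smaller concentric ball, with $\int g_k\di x=|A_k|$. Let $\psi_k\ge0$ be the radial solution of $-\Delta\psi_k=g_k-\mathbf 1_{A_k}$ that vanishes outside $A_k$. As the smaller radius decreases to $0$, the value $\max\psi_k=\psi_k(x_k)$ runs from $0$ to $\infty$. We choose this radius so that $\max\psi_k=4^{-k}$, and we set $u_0:=\sum_kg_k$. The formula for radial solutions gives $\Theta(R)\ge c\,4^{-k}$ for $R\ge2^{-k^2}$. Hence $R^{-\eps}\Theta(R)\to\infty$ for every $\eps>0$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_{5/4}$ and supported in $B_{3/2}$, and set
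\[
\phi:=\delta+4^{-k}\chi(2^kx)-\sum_{j\ge k}\psi_j,\qquad0<\delta\le4^{-k}.
\]
Since $\int|\nabla\psi_j|^2\di x\le4^{-j}|A_j|$, we have $\phi\in H^1$. Moreover $\delta\le\phi\le2\cdot4^{-k}$ and $u_0-\Delta\phi\le C+\sum_{j<k}g_j$, and $\phi=\delta$ on $A_j$ for $j<k$. For small $\delta$, the function $\phi$ is therefore a $C4^{-k}$-barrier, with $C$ independent of $k$. By Theorem \ref{thm:harnack}(iv), $T_*=0$.
\end{proof}

\section{Long-time behaviour: proof of Theorem \ref{thm:long}}\label{sec:long}

The lower bound on the rate comes from \eqref{eq:dual} and the following estimate of weak type.

\begin{lem}\label{lem:weak}
Let $\nu,\xi\in\M$ and $a,\theta>0$. If $J_\theta\nu\le a+J_\theta\xi$ almost everywhere, then
\[
\nu(\{J_\theta\nu>2a\})\le2\|\xi\|_\TV.
\]
The same holds in the setting of Theorem \ref{thm:poincare} for nonnegative $\nu,\xi\in L^1(\pi)$.
\end{lem}

\begin{proof}
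Let $Q_s:=e^{-s/\theta}P_s$ and $h:=\min\{1,J_\theta\xi/a\}$, so that $Q_sh\le h$. Define
\[
\eta_\eps:=\frac\theta\eps(h-Q_\eps h)\ge0,\qquad h_\eps:=J_\theta\eta_\eps=\frac1\eps\int_0^\eps Q_sh\di s\le h.
\]
Then $\int\eta_\eps\di\pi=\int h_\eps\di\pi\le\|\xi\|_\TV/a$. By symmetry of $J_\theta$,
\[
\int h_\eps\di\nu=\int\eta_\eps\,J_\theta\nu\di\pi\le a\int\eta_\eps\di\pi+\int h_\eps\di\xi\le2\|\xi\|_\TV.
\]
For integrable data, $h_\eps\to h$ in $L^1(\pi)$ and $h=1$ almost everywhere on $\{J_\theta\nu>2a\}$, which concludes the proof.

For measures, apply $Q_s$ to the hypothesis and let $s\to0$. Since $Q_sJ_\theta\nu\uparrow J_\theta\nu$ pointwise, the hypothesis holds everywhere. So $h=1$ at every point of $\{J_\theta\nu>2a\}$. The lower semicontinuity of $h$ and \eqref{eq:gauss} give $\liminf h_\eps\ge h$ everywhere, and we conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
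\emph{Step 1: proof of \eqref{eq:up}.} Let $s\ge1$, and let $\nu_s$ be the restriction of $\mu_0$ to $\{U\le s\}$. Its mass is $M_s=1-\T(s)$. We may suppose that $M_s>0$, since otherwise the estimate below is trivial. By Lemma \ref{lem:pot}(b) and (c), $J_s\nu_s\le C$. By \eqref{eq:smooth}, the solution $\hat\mu$ starting from $\nu_s$ is nondegenerate and bounded by $C$ from a time $C_1s$ on. At time $t=(C_1+1)s$, the contraction property and \eqref{eq:L2} give
\[
\|\mu(t)-\pi\|_\TV\le\|\mu_0-\nu_s\|_\TV+\|\hat\mu(t)-M_s\pi\|_\TV+(1-M_s)\le2\T(s)+Ce^{-cs}.
\]
Times $t<C_1+1$ are covered by enlarging $C$.

\emph{Step 2: proof of \eqref{eq:low}.} Suppose that $\T(t)\le1/2$. Then $t\ge c$, because $U\ge c$ everywhere. Taking $s=t$ in \eqref{eq:wbound} gives $\|w(t)\|_\infty\le Ct$. Let $\xi:=(\mu(t)-\pi)_+$. By \eqref{eq:dual},
\[
J_1\mu_0\le1+Ct+J_1\xi\le C't+J_1\xi.
\]
Lemma \ref{lem:weak} yields $\mu_0(\{J_1\mu_0>2C't\})\le2\|\xi\|_\TV=\|\mu(t)-\pi\|_\TV$. Since $J_1\mu_0\ge cU$, this is \eqref{eq:low}.

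As $\mu_0$ is diffuse, $\T(s)\to0$. Moreover $\T$ decays exponentially exactly when $e^{\eps U}\in L^1(\mu_0)$ for some $\eps>0$. This completes the proof of (i).

\emph{Step 3: proof of (ii).} Uniform convergence implies $T_*<\infty$, so $U$ is bounded by Theorem \ref{thm:harnack}. Conversely, suppose that $U$ is bounded. After a shift in time $u$ is nondegenerate, and we let constants depend on its bounds.

The function $z=u-1$ solves the linear equation $m\,\partial_tz=\div(ma\nabla z)$, with $a=r\sigma u^{-\sigma}$ between two positive constants. The Nash inequality $\|z\|_2^{2+4/d}\le C(\E(z)+\|z\|_2^2)\|z\|_1^{4/d}$ gives the usual $L^1$--$L^2$ bound for this equation and for its adjoint (see \cite{FS}). By duality,
\[
\|z(t+1)\|_\infty\le C\|z(t)\|_2.
\]
With \eqref{eq:L2}, this gives $\|u(t)\|_\infty\le1+Ce^{-ct}$. Using \eqref{eq:L2} again on each interval $[n,n+1]$, we get
\[
\|z(n+1)\|_2\le\exp(-\omega+Ce^{-cn})\,\|z(n)\|_2.
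\]
Hence $\|z(t)\|_2$ and $\|z(t)\|_\infty$ are $O(e^{-\omega t})$. Inequality \eqref{eq:energy} with $a=\inf v(t)$ gives $\E(v(t))=O(e^{-\omega t})$, and the same follows for $\E(u(t))$. Finally, $\|mz\|_{BV}\le C\|z\|_{H^1}+\|m\|_{BV}\|z\|_\infty$.
\end{proof}

\begin{remark}
The rate $\omega$ in the uniform estimate is optimal. Let $e_1$ be a normalised eigenfunction of $-L$ for $\lambda_1$, which is bounded by \eqref{eq:gauss}, and let $u_0=1+\eps e_1$ with $\eps$ small. By \eqref{eq:L2}, $\|u(t)-1\|_2\le\eps e^{-2\omega t/3}$. The function $y=\int(u-1)e_1\di\pi$ satisfies $y'=-\omega y+O(\|u-1\|_2^2)$. Therefore $e^{\omega t}y(t)\to\eps+O(\eps^2)\ne0$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:Lq}]
If $q>d/2$, H\"older's inequality gives
\[
\Theta(R)\le CR^{2-d/q}\sup_x\|f_0\|_{L^q(B(x,R))}=o(R^{2-d/q}).
\]
So $U$ is bounded, and \eqref{eq:kato} holds if $q\ge\sigma d/2$. If $q<\sigma d/2$, then $|x|^{-2/\sigma}\in L^q$, and Proposition \ref{prop:sharp}(i) completes the proof of (a). For $d\ge3$, the function $|x|^{-2}/\log(2D/|x|)$ belongs to $L^{d/2}$ and has unbounded potential. This proves (b), except for the case $(d,q)=(2,1)$, which is covered by the last example below.

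For $q>1$ we have $\T(s)\le\|f_0\|_{L^q}|\{U>s\}|^{1-1/q}$. If $q=d/2>1$, then $e^{\eps U}\in L^1(\Omega)$ for some $\eps>0$ by \cite[Lemma 7.20]{GT}, so $\T$ decays exponentially. If $1<q<d/2$, then $U\in L^{dq/(d-2q)}$ by the Hardy--Littlewood--Sobolev inequality, which gives the rate in (d).

If $f_0$ is proportional to $|x|^{-a}$ with $2<a<d$, then $U$ is comparable to $|x|^{2-a}$. By Theorem \ref{thm:long}, $\|u(t)-1\|_1$ is comparable to $t^{-(d-a)/(a-2)}$ for large $t$. Letting $a\uparrow d/q$ shows that the exponent in (d) is optimal.

Finally, let $d\ge2$, and let $a_k>0$ have sum $1$. Take $f_0=\sum_ka_k|A_k|^{-1}\mathbf 1_{A_k}$, where the ball $A_k\subset\Omega$ is so small that the potential of the $k$-th term exceeds $k$ on $A_k$. Then $\T(s)\ge\sum_{k\ge s}a_k$, which can tend to $0$ arbitrarily slowly. In view of \eqref{eq:low}, this completes the proof of (b), (c) and (d).
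\end{proof}

\section{General weights: proof of Theorem \ref{thm:poincare}}\label{sec:poincare}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Nondegenerate functions are dense among the nonnegative functions of $L^1(\pi)$. By Lemma \ref{lem:basic}, the flow therefore extends uniquely to a mass-preserving contraction semigroup $S_t$.

\emph{Step 1: upper bound.} Fix $K,s>0$, and let $g:=u_0\mathbf 1_{\{J_su_0\le K\}}$, so that $\|u_0-g\|_1=\T_K(s)$. The function $z:=J_s\min\{g,n\}$ solves $z-sLz=\min\{g,n\}$. Since $z\le J_su_0$, the right-hand side vanishes on $\{z>K\}$. Testing with $(z-K)_+$ gives $z\le K$.

Thus $g_n:=\min\{g,n\}+1/n$ is nondegenerate and $J_sg_n\le K+1$. Corollary \ref{cor:smooth} and \eqref{eq:L2} give
\[
\Bigl\|S_{Cs}g_n-\int g_n\di\pi\Bigr\|_1\le Ce^{-s}
\]
for all $C$ large enough in terms of $r$, $\lambda_1$ and $K$. Letting $n\to\infty$ and using the contraction, we obtain $\|u(Cs)-1\|_1\le2\T_K(s)+Ce^{-s}$.

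\emph{Step 2: lower bound.} Choose $K_1$ such that $g:=\min\{u_0,K_1\}$ has mass at least $1/2$. Fix $t>0$ and let $\eta:=(1/2-P_tg)_+$. The Poincar\'e inequality gives $\|\eta\|_1\le K_1e^{-\lambda_1t}$.

For $n\ge K_1$, let $u_n$ be the solution starting from $\min\{u_0,n\}+\eta+1/n$. We have $u_n(0)-g+P_tg\ge1/2$. Lemma \ref{lem:upper} with $\theta=t$ then gives $w_n(t)\le K_2t$, where $K_2:=K_1+2^r\sigma^2$. By \eqref{eq:w},
\[
J_tu_n(0)=J_tu_n(t)+t^{-1}\bigl(J_tw_n(t)-w_n(t)\bigr)\le J_tu_n(t)+K_2.
\]
Letting $n\to\infty$, we find $J_tu_0\le1+K_2+J_t\xi$, where $\xi:=(S_t(u_0+\eta)-1)_+$. By contraction and mass conservation, $\|\xi\|_1\le\frac12\|u(t)-1\|_1+\|\eta\|_1$. For $K\ge2(1+K_2)$, Lemma \ref{lem:weak} now yields
\[
\T_K(t)\le\|u(t)-1\|_1+2K_1e^{-\lambda_1t}.\qedhere
\]
\end{proof}

\begin{remark}
If $u_0$ is bounded, then $\T_K\equiv0$ for large $K$, and no lower bound on $u_0$ is needed. For the standard Gaussian weight, the critical growth of $u_0$ is quadratic. Indeed, $J_t|x|^2\le d+|x|^2/(1+2t)$. So if $u_0\le C(1+|x|^2)$ and $K$ is large, then $\{J_tu_0>K\}\subset\{|x|^2>1+2t\}$, and the convergence is exponential. On the other hand, Mehler's formula and Jensen's inequality give $J_t|x|^p\ge|x|^p/(1+pt)$ for $p\ge1$. So if $u_0\ge c|x|^p$ with $p>2$, then $\|u(t)-1\|_1\ge\exp(-Ct^{2/p})$ for large $t$.
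\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BSV} M. Bonforte, A. Segatti and J. L. V\'azquez, Non-existence and instantaneous extinction of solutions for singular nonlinear fractional diffusion equations, arXiv:1505.03167.

\bibitem{BV10} M. Bonforte and J. L. V\'azquez, Positivity, local smoothing, and Harnack inequalities for very fast diffusion equations, \emph{Adv. Math.} 223 (2010), 529--578.

\bibitem{BV15} M. Bonforte and J. L. V\'azquez, A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 317--362.

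\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BB} H. Brezis and F. Browder, A property of Sobolev spaces, \emph{Comm. Partial Differential Equations} 4 (1979), 1077--1083.

\bibitem{CGI} E. Caglioti, F. Golse and M. Iacobelli, A gradient flow approach to quantization of measures, \emph{Math. Models Methods Appl. Sci.} 25 (2015), 1845--1885.

\bibitem{DdP} P. Daskalopoulos and M. del Pino, On nonlinear parabolic equations of very fast diffusion, \emph{Arch. Ration. Mech. Anal.} 137 (1997), 363--380.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Ration. Mech. Anal.} 96 (1986), 327--338.

\bibitem{FI} M. Fathi and M. Iacobelli, Exponential convergence for ultrafast diffusion equations with log-concave weights, arXiv:2507.13060.

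\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GR} M. Grun-Rehomme, Caract\'erisation du sous-diff\'erentiel d'int\'egrandes convexes dans les espaces de Sobolev, \emph{J. Math. Pures Appl.} 56 (1977), 149--156.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains}, Ast\'erisque 336, 2011.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem{HT} Y. C. Huang and X. Tong, On the exponential convergence to equilibrium for ultrafast diffusion equations, arXiv:2509.07382.

\bibitem{Iac} M. Iacobelli, Asymptotic analysis for a very fast diffusion equation arising from the 1D quantization problem, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 4929--4943.

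\bibitem{IPS} M. Iacobelli, F. S. Patacchini and F. Santambrogio, Weighted ultrafast diffusion equations: from well-posedness to long-time behaviour, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1165--1206.

\bibitem{Pi} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, \emph{Nonlinear Anal.} 6 (1982), 175--187.

\bibitem{PST} M. M. Porzio, F. Smarrazzo and A. Tesei, Radon measure-valued solutions for a class of quasilinear parabolic equations, \emph{Arch. Ration. Mech. Anal.} 210 (2013), 713--772.

\bibitem{SSZ} G. Schimperna, A. Segatti and S. Zelik, On a singular heat equation with dynamic boundary conditions, arXiv:1302.5026.

\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack inequality, \emph{J. Math. Pures Appl.} 75 (1996), 273--297.

\bibitem{Va92} J. L. V\'azquez, Nonexistence of solutions for nonlinear heat equations of fast-diffusion type, \emph{J. Math. Pures Appl.} 71 (1992), 503--526.

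\bibitem{Va06} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.

\bibitem{Va07} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.

\end{thebibliography}

\end{document}
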